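# Classification of multi-affine Hirota–Miwa type lattices with Darboux-integrable reductions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the nonlinear Hirota–Miwa type lattices that have degree one in each of their six variables and admit a Darboux-integrable finite-field reduction. A single reduction of length at least 15, with arbitrary end equations, forces the lattice to be equivalent to one of seven models collected by Habibullin and Khakimova. Conversely, each of the seven has Darboux-integrable reductions of every length, and we give their integrals explicitly. The proof derives degree bounds from the characteristic integrals and then attaches a root subsystem of $A_3$ to the lattice. The model that was presumed to be new turns out to be the equation $\chi_5$ of Adler, Bobenko and Suris.

## 1. Introduction

The purpose of this paper is to find all nonlinear lattices

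$$F(x,x',y,y',a,b)=0 \tag{1}$$

that admit long Darboux-integrable reductions. Here

$$x=u^j_{n,m},\quad x'=u^{j+1}_{n,m},\quad y=u^j_{n,m+1},\quad y'=u^{j+1}_{n,m+1},\quad a=u^{j+1}_{n-1,m},\quad b=u^j_{n+1,m+1},$$

and $F$ is an irreducible polynomial over $\mathbb C$ of degree one in each variable. Thus (1) can be solved uniquely for any of its arguments. No symmetry of $F$ is assumed.

Two classifications of such equations by other criteria are known. Adler, Bobenko and Suris [2] used multidimensional consistency and obtained five equations $\chi_1,\dots,\chi_5$. Ferapontov, Novikov and Roustemoglou [3] treated conservative and quasilinear subclasses by deforming hydrodynamic reductions.

Habibullin [4] proposed Darboux-integrable reductions as a test for Toda-type lattices, and quasilinear lattices were classified by it (see [5]). Habibullin and Khakimova extended the test to semi-discrete and fully discrete lattices and checked it on known examples [6–8]. Smirnov [9] found integrals for open discrete Toda chains of any length.

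In [1], Habibullin and Khakimova discretized nine semi-discrete lattices, using reductions of length three or Lax pairs. They arrived at the following list, which we write in polynomial form:

- $HM_1$: $xy'(y-a)=ay(b-x')$;
- $HM_2$: $(1+x)(1+y')ab=(1+a)(1+b)x'y$;
- $HM_3$: $(y'-b)(y-a)=(x'-b)(x-a)$;
- $HM_4$: $x(y'-b)(y-a)=y(x'-b)(x-a)$;
- $HM_5$: $(y'-y)(x-a)(x'-b)=(x'-x)(y-a)(y'-b)$;
- $HM_6$: $xy'=x'y+ab$;
- $HM_7$: $ab(x'-y')=x'y'(x-y)$.

They left the complete description of integrable lattices of this type open. We prove that their list is complete in the class (1).

In the coordinates $(n,\,2j+n,\,2m-n)$ the six points of (1) form an octahedron with poles $a,b$ and equator $x,x',y',y$. The permutations $a\leftrightarrow b$, $x'\leftrightarrow y$ and $(x,x')\leftrightarrow(y,y')$ extend to symmetries of $\mathbb Z^3$ that preserve the family of *layers* $n=\mathrm{const}$. We call their compositions *reflections*.

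Two lattices are *equivalent* if they are related by a reflection and by Möbius transformations of the $u^j_{n,m}$, which may depend on the site. A lattice is *linear* if, in some Möbius coordinate, it is a linear equation with constant coefficients for $u$ or for $\ln u$.

**Theorem.** *For a nonlinear lattice (1) the following are equivalent:*

1. *it has a Darboux-integrable reduction of some length $N\ge15$;*
2. *it has a Darboux-integrable reduction of every length $N\ge2$;*
3. *it is equivalent to one of $HM_1,\dots,HM_7$.*

*These seven lattices are pairwise inequivalent.*

The paper is arranged as follows. Section 2 contains the definitions. In §3 we deduce degree bounds from the integrals, and in §4 we use them to find the form of $F$ on each face of the octahedron. This step is a version of singularity confinement [10] and of the degree growth test [11]; here the bounds are proved from the existence of integrals. In §5 we show that 1 implies 3, and in §6 that 3 implies 2. Section 7 compares the seven models.

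## 2. Complete sets of characteristic integrals

Let $T$ and $S$ be the shifts of $j$ and $m$. A *reduction of length $N$* is a system for $u_1,\dots,u_N$. It consists of (1) for $2\le n\le N-1$ and of arbitrary analytic equations

$$F_1(x,x',y,y',b)=0\quad(n=1),\qquad F_N(x,x',y,y',a)=0\quad(n=N).$$

We work near a solution at which all equations have nonzero derivatives with respect to $x,x',y,y'$.

An *$m$-integral* of order $k$ is an analytic function $J(u_m^j,\dots,u_m^{j+k})$ with $SJ=J$ on solutions. A set of $N$ such integrals is *complete* if they and their shifts in $j$ are functionally independent. The determinant condition of [1, 8] implies this property. Integrals in the direction $j$ are defined in the same way. The reduction is *Darboux integrable* if it has complete sets in both directions. The end equations and the integrals may depend explicitly on $j$ and $m$.

A *line* is a sequence $u_{n,m}=(u^j_{n,m})_{j}$, and its *height* is $2m-n$. A *zigzag* is a set of lines $u_{n,m(n)}$, one for each $n$, with $m(n+1)-m(n)\in\{0,1\}$. Equation (1) is a first-order recurrence in $j$ both for its highest line $y$ and for its lowest line $x$.

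**Lemma 1.** *Let $d$ be the sum of the orders of a complete set of $m$-integrals. Fix a window $0\le j\le L$ with $L\ge d$, and a zigzag $Z$. On the space of generic data on $Z$ there is an involutive distribution $\mathcal D_Z$ of rank $d$ with the following property. If $\phi$ solves the linearized system about any solution with these data, and $\phi$ vanishes on some zigzag, then $\phi|_Z\in\mathcal D_Z$.*

*Proof.* The free coordinates of a solution are the data on $Z$ and one initial value for each line above or below $Z$. The lines above $Z$ do not involve the initial values below it, and conversely. An integral can be evaluated entirely below $Z$ and also entirely above $Z$. Hence it depends only on the data on $Z$.

The window contains $N(L+1)-d$ independent shifts of the integrals. Let $\mathcal D_Z$ be the common kernel of their differentials. If $\phi$ vanishes on a zigzag $Z'$, it annihilates these differentials, because the integrals are also functions on $Z'$. ∎

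Since an integral can be written on any zigzag, equivalence preserves Darboux integrability.

## 3. Degree bounds implied by the integrals

In §§3–5 we assume condition 1 of the Theorem. We number the layers so that the reduction contains (1) for $|n|\le6$.

Let $\mathbb K$ be the function field of the generic solution of the infinite lattice, that is, of the solutions on which no derivative of $F$ vanishes. It is freely generated by the values on a zigzag and one value on every other line. It is also freely generated by the layers $n=0,1$, since (1) can be solved for $a$ and for $b$.

Put $z_{rs}=u_{r-s,r}$, a line of height $r+s$. In the *cell* $(r,s)$ equation (1) relates

$$x=z_{rs},\qquad y=z_{r+1,s+1},\qquad a=Tz_{r,s+1},\qquad b=z_{r+1,s}.$$

Let $\mathbb K_0$ be generated by the lines with $r\le0$ or $s\le0$. Then $\mathbb K=\mathbb K_0(t)$, where $t$ denotes the values $z^0_{rs}$ with $r,s\ge1$.

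We call $f\in\mathbb K$ *tame* if the degrees in $t$ of the functions $T^jf$, $j\ge0$, are bounded. Tame elements form a $T$-invariant subfield. An element of $\mathbb K$ that is algebraic over this subfield is tame, because by Gauss's lemma a rational root of a polynomial of bounded degree has bounded degree.

Let $P_{rs}$ and $Q_{rs}$ be the values of $F_x/F_b$ and $F_{x'}/F_b$ in the cell $(r,s)$ at $j=0$. Put

$$H_{rs}=\frac{P_{r+1,s}\,Q_{rs}}{Q_{r+1,s}\,TP_{rs}}. \tag{2}$$

**Lemma 2.** *$H_{rs}$ is tame for $r,s\le5$.*

*Proof.* Fix $0\le s\le5$ and $1\le R\le7$, and omit the index $s$. Let $Z$ consist of the two coordinate half-axes. Let $Z'$ consist of the row $s+1$ up to $r=R$ and the column $r=R$ below it.

Take a linearized solution that vanishes on $Z'$. Its components on row $s$ satisfy $\phi_{r+1}=-(P_r+Q_rT)\phi_r$ and $\phi_R=0$, with arbitrary initial values. So $\phi_0$ is an arbitrary solution of

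$$(P_{R-1}+Q_{R-1}T)\cdots(P_0+Q_0T)\phi_0=0 .$$

By Lemma 1, if the data on $Z$ are fixed and $t$ varies, these solutions stay in a space of dimension at most $d$, in every window.

Choose the basis of solutions with unit initial values, and let $\Phi^j\in\mathbb K^R$ be the vector of their $j$-th entries. Any $d+1$ of the vectors $\Phi^j$ are then linearly dependent over $\mathbb K_0$. Hence their degrees are bounded, and so are the degrees of the Casoratians $\det(\Phi^j,\dots,\Phi^{j+R-1})$. The ratio of consecutive Casoratians is $\pm T^j\Pi_R$, where

$$\Pi_R=\prod_{r<R}\frac{P_r}{T^{R-1-r}Q_r},\qquad \Pi_0=1.$$

So $\Pi_R$ is tame, and therefore so is

$$H_r=\frac{\Pi_{r+2}\,T\Pi_r}{\Pi_{r+1}\,T\Pi_{r+1}},\qquad 0\le r\le5 .$$

Finally, $H_{-1,s}\in\mathbb K_0\,\Pi_1$, and $H_{rs}\in\mathbb K_0$ if $r\le-2$ or $s\le-1$. ∎

The property we need is the following.

**(B)** The lines $z_{11},z_{12},z_{21},z_{22}$ are tame.

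**Lemma 3.** *If $H=H_{00}$ is not a constant, then (B) holds.*

*Proof.* Consider the tube $0\le j\le2$, $0\le j+n\le2$. It lies in $|n|\le2$ and contains the arguments of $H$.

In terms of the layers $n=0,1$, the function $H$ involves only points of nonnegative height. Points of the tube of height at most $-3$ involve only points of negative height. So there is a least $h$ such that $H$ is a rational function of tube points of height at most $h$, and $h\ge-2$.

If two consecutive entries $y,y'$ of a line lie in the tube, then so do the other four vertices of their octahedron. Hence we may use only one entry from each line of height $h$. These entries are algebraically independent over all lower lines.

Order the lines by height, and then by $r$. It follows that $H$ is a nonconstant function of one entry of some line $z_{r_0s_0}$, with coefficients depending on preceding lines only. Since $h\ge-2$ and $|n|\le2$, we have $r_0,s_0\ge-2$.

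Now let $r,s\ge1$ and $r+s\le4$. An entry of $z_{rs}$ is algebraic over the field generated by $H_{r-r_0,s-s_0}$ and the preceding lines. Lemma 2 and induction show that it is tame. ∎

We call the equatorial edge $\{x,x'\}$ *flat* if, on solutions,

$$F_x:F_{x'}:F_a:F_b=c_1g(x):c_2g(x'):c_3g(a):c_4g(b) \tag{3}$$

for one rational function $g$ and nonzero constants $c_i$. Flatness of the other equatorial edges is defined by reflection.

**Lemma 4.** *If $\{x,x'\}$ is not flat, then (B) holds. If it is flat, then in a suitable Möbius coordinate the lattice reads*

$$c_1x+c_2x'+c_3a+c_4b=\Psi(y,y')\qquad\text{or}\qquad x^{\pm1}x'^{\pm1}a^{\pm1}b^{\pm1}=\Psi(y,y'). \tag{4}$$

*Proof.* Property (B) is invariant under $a\leftrightarrow b$. So if it fails, both $H$ and its mirror image are constant.

The function $H$ is a product of three factors $Q$, $1/P$ and $P/Q$, taken on three octahedra. These octahedra have 13 vertices, of which 10 are independent: the four vertices of the tetrahedron between them, and two further vertices of each octahedron. Hence each factor depends only on vertices of that tetrahedron:

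$$Q=Q(x',y',b),\qquad P=P(x,y,b),\qquad P/Q\ \text{is a function of }x,x',a .$$

By the mirror statement, $P/Q=F_x/F_{x'}$ is also a function of $x,x',b$. So it depends only on $x,x'$. Since $x,x',y,y',b$ are independent, this gives $P=g_1(x)/g_3(b)$ and $Q=g_2(x')/g_3(b)$. Substitution into (2) shows that $g_1,g_2,g_3$ are proportional. The same holds with $a$ in place of $b$, and (3) follows.

Suppose now that (3) holds. The Möbius maps $x\mapsto x'$ defined by (1) vary with $b$, and they carry $c_1g\,dx$ to $-c_2g\,dx'$. So $g\,du$ is invariant under a one-parameter group of Möbius maps. In a suitable coordinate it is proportional to $du$ or to $du/u$. Integrating at fixed $y,y'$ gives (4). ∎

## 4. The equation on a face of the octahedron

We write $[v-\varphi(w)]$ for the difference cleared of denominators, with $[v-\infty]=1$.

**Lemma 5.** *If (B) holds, then on the face $\{y,y',b\}$ the polynomial $F$ has one of two forms.*

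**(W)** *There is a constant $\beta$ such that, in a coordinate with $\beta=\infty$, $F$ has total degree one in $y,y',b$.*

**(G)** *There are $\varphi_1,\varphi_2,\varphi_3$, each a constant or a Möbius map, no two of them the same constant, and polynomials $\kappa,\tilde\kappa$ in $x,x',a$, such that*

$$F=\kappa\,[y-\varphi_1(a)][b-\varphi_2(x)][y'-\varphi_3(x')]-\tilde\kappa\,[b-\varphi_1(x')][y'-\varphi_2(a)][y-\varphi_3(x)] .$$

*Proof.* **Step 1: the pencil.** Over the algebraic closure of $\mathbb C(x,x',a)$, equation (1) is a pencil of maps $y\mapsto y'$ with parameter $b$ and matrix $M$. Call the zeros of $\det M$ in $b$ *critical values*. Call $(p,q)$ a *base point* if $F$ vanishes at $(y,y')=(p,q)$ for all $b$.

A multi-affine irreducible polynomial stays irreducible over this field. The normal forms of trilinear forms therefore leave two cases.

- There is one critical value and one base point. Then $F$ is affine in the coordinates that send them to infinity.
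- There are two critical values and two base points $(p_1,q_1)$, $(p_2,q_2)$, which differ in both coordinates. The degenerate members of the pencil have (kernel, image) equal to $(p_1,q_2)$ and $(p_2,q_1)$.

**Step 2: confinement.** Take the lines $w=z_{00}$, $c=z_{10}$, $x=z_{01}$, $a=z_{02}$, $b=z_{11}$, $y=z_{12}$. They satisfy

$$F(w^j,w^{j+1},b^j,b^{j+1},x^{j+1},c^j)=0,\qquad F(x^j,x^{j+1},y^j,y^{j+1},a^{j+1},b^j)=0. \tag{5}$$

Each $b^j$ is a Möbius function of $t=b^0$, and the second equation has a matrix $M_j(t)$. For a value $t_*$ put $\Sigma=\{j:\det M_j(t_*)=0\}$.

If $\Sigma$ is finite with extreme elements $i\le l$, then

$$M_l\cdots M_i=0\quad\text{at }t_*. \tag{6}$$

Indeed, otherwise $t_*$ is a zero of the determinant of any longer product, and it survives cancellation of the common factor of the entries. Shifting in $j$ gives arbitrarily many such zeros of $\det(M_{L-1}\cdots M_0)$, all distinct. This contradicts the tameness of $y$.

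In particular $\Sigma$ never has exactly one element. So every critical value occurs at an end of a *chain*, by which we mean a pair $i<l$ of consecutive elements of some $\Sigma$.

**Step 3: chains.** For a chain, compute $b^j(t_*)$ by (5) from the left end and from the right end. The result is algebraic over both sets of free variables used, hence over their intersection. This gives

$$b^i=\varphi_1(x^{i+1}),\qquad b^j=\psi_j(w^j)\ \ (i<j<l),\qquad b^l=\varphi_2(x^l).$$

Thus $\varphi_1(x')$ and $\varphi_2(x)$ are critical values. They are rational: conjugate critical values would both be algebraic over $\mathbb C(x)$ and over $\mathbb C(x')$, hence constant. The base points are then rational as well.

None of these $b^j$ involves $c$. So each step of the chain is a base point. The steps are

$$(\varphi_1(a),\psi_{i+1}(x')),\quad(\psi_{i+1}(x),\psi_{i+2}(x')),\quad\dots,\quad(\psi_{l-1}(x),\varphi_2(a)),$$

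or the single point $(\varphi_1(a),\varphi_2(a))$ if $l=i+1$.

A base point is determined by either of its coordinates. Suppose that one occurred twice in a chain, or in two chains with different functions. Following the steps backwards or forwards, we would find an inner $\psi_j$ equal to a constant critical value. Then $j\in\Sigma$, which is impossible. So all chains together have at most two steps.

**Step 4: the cases.** If there is one critical value, then $\varphi_1=\varphi_2=\beta$ is constant and the base point is $(\beta,\beta)$. This is (W). Assume from now on that there are two.

Suppose there are two different chains. Each critical value is then both a beginning and an end, so it is constant. Take these constants to be $0$ and $\infty$. The equation becomes $y'=C(x,x',a)\,y^{\epsilon}b^{\pm1}$ with $\epsilon=\pm1$. By (5), $b^j$ is proportional to $t^{\epsilon^j}$, and $y^L$ contains the factor $t^{\pm L}$. This contradicts (B).

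So there is one chain, $\varphi_1(x')\ne\varphi_2(x)$, and $\Sigma=\{i,l\}$. The matrices $M_i$ and $M_l$ are the two different degenerate members. Hence, for one index $k$, the image of $M_i$ is $q_k$ and the kernel of $M_l$ is $p_k$.

If $l=i+2$, the base points are $(\varphi_1(a),\psi(x'))$ and $(\psi(x),\varphi_2(a))$. The invertible matrix $M_{i+1}$ respects both. Condition (6) gives $\varphi_2(a^{i+2})=\varphi_1(a^{i+3})$ or $\varphi_2(a^{i+1})=\varphi_1(a^{i+2})$. In either case $\varphi_1$ and $\varphi_2$ are the same constant, a contradiction.

So $l=i+1$, and we may take $(p_1,q_1)=(\varphi_1(a),\varphi_2(a))$. The choice $k=1$ gives the same contradiction. For $k=2$, condition (6) reads

$$q_2(x^i,x^{i+1},a^{i+1})=p_2(x^{i+1},x^{i+2},a^{i+2}).$$

Hence $(p_2,q_2)=(\varphi_3(x),\varphi_3(x'))$. This gives the formula in (G), with rational $\kappa,\tilde\kappa,\varphi_i$.

Use homogeneous coordinates. Substituting $y=\varphi_3(x)$ shows that the denominator of $\kappa$ divides a polynomial in $x,a$ only. The other two brackets of the second term show that it also divides a polynomial in $x',a$ and one in $x,x'$. So $\kappa$ is a polynomial, and likewise $\tilde\kappa$. Each term then has degree one in every variable, so $\deg\varphi_i\le1$. ∎

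We shall also use the full block in (B). Put $x=z_{11}$, $a=z_{12}$, $b=z_{21}$, $y=z_{22}$ and $t=x^0$. Denote the lines $z_{00},z_{01},z_{10},z_{02},z_{20}$ by $w,A,B,C,E$. Then

$$\begin{aligned}
F(w^j,w^{j+1},x^j,x^{j+1},A^{j+1},B^j)&=0,& F(A^j,A^{j+1},a^j,a^{j+1},C^{j+1},x^j)&=0,\\
F(B^j,B^{j+1},b^j,b^{j+1},x^{j+1},E^j)&=0,& F(x^j,x^{j+1},y^j,y^{j+1},a^{j+1},b^j)&=0.
\end{aligned}\tag{7}$$

**Remark 1.** Suppose that $F$ has total degree one in $y,y',b$ and also in $y,y',a$. Then $x^j,a^j,b^j$ are affine in $t$. Moreover, if $x^i$ is given a finite constant value, then $x^l$ with $l>i$ still depends on $B^{l-1}$. So the equations $x^i=\mathrm{const}$ define different values of $t$ for different $i$.

**Lemma 6.** *A nonlinear lattice has no flat edge. Consequently (B) holds for all its reflections, and each of the eight faces has type (W) or (G).*

*Proof.* If two opposite edges are flat, (3) extends to all six variables and the lattice is linear. So if some edge is flat, a reflection makes $\{x,y\}$ flat and $\{x,x'\}$ not flat. Then (B) holds, and (4) holds with $x'$ and $y$ interchanged.

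In the multiplicative case the face $\{y,y',b\}$ has type (G), and the brackets of both $y$ and $b$ vanish at $0$ and $\infty$. This forces $\varphi_2$ and $\varphi_3$ to be the same constant, which is excluded.

In the additive case the face has type (W), so

$$\psi_1(x')y'+\psi_0(x')=c_1x+c_2y+c_3a+c_4b .$$

In (7) the derivative $\partial y^L/\partial y^0=\prod_j c_2/\psi_1(x^{j+1})$ has bounded degree. By Remark 1, $\psi_1$ is constant. A finite pole of $\psi_0$ would then give $L$ poles of $y^L$. So $\psi_0$ is affine and the lattice is linear. ∎

## 5. Classification of the lattices

### 5.1. The root subsystem

Label a face $y_1,y_2,y_3$, and let $x_i$ be the vertex opposite to $y_i$. With indices modulo 3, the form (G) becomes

$$F=\kappa\prod_i[y_{i+1}-\varphi_i(x_{i+2})]-\tilde\kappa\prod_i[y_{i+2}-\varphi_i(x_{i+1})]. \tag{8}$$

This form does not depend on the labelling. For a face of type (W), put $\varphi_1=\varphi_2=\varphi_3=\beta$. The base points of the face on its edge $\{y_1,y_2\}$ are

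$$\text{(I)}\ \ (y_1,y_2)=(\varphi_3(x_2),\varphi_3(x_1)),\qquad\text{(II)}\ \ (y_1,y_2)=(\varphi_2(x_3),\varphi_1(x_3)).$$

They coincide for type (W). For type (G), point (II) never has the form (I).

Point (I) does not involve $x_3$. So it is also the point (I) of the adjacent face $\{y_1,y_2,x_3\}$, and $\varphi_3$ depends only on the edge. We denote it by $\varphi_\alpha$, where $\alpha$ is the lattice vector that leads from $x_2$ to $y_1$ and from $x_1$ to $y_2$. The twelve vectors $\alpha$ form the root system $A_3$.

Call $\alpha$ *active* if $\varphi_\alpha$ is not constant. In that case (I) can be read as a base point on the opposite edge, so $\varphi_{-\alpha}=\varphi_\alpha^{-1}$.

**Lemma 7.** *If $\alpha$ and $\delta$ are active and $\delta-\alpha$ is a root, then $\varphi_{\delta-\alpha}=\varphi_\delta\varphi_\alpha^{-1}=\varphi_\alpha^{-1}\varphi_\delta$.*

*Proof.* Choose the face so that $\varphi_\alpha=\varphi_1$ and $\varphi_\delta=\varphi_2$. By (II), $F$ vanishes at

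$$(x_3,y_1)=\big(\varphi_1^{-1}(y_2),\ \varphi_2\varphi_1^{-1}(y_2)\big).$$

This is a base point of the face $\{x_3,y_1,x_2\}$, and it depends on $y_2$. So it is the point (II) of that face. This proves the first equality. The second follows by applying the first to $-\delta$ and $-\alpha$. ∎

Thus the active roots form a subsystem of type $A_3$, $A_2$, $A_1\times A_1$ or $A_1$, or there are none.

In the first two cases $\alpha\mapsto\varphi_\alpha$ extends to a homomorphism $\rho:\mathbb Z^3\to PGL_2$ with the same image group. On a fixed octahedron, the substitution $u(v)=\rho(v)\tilde u(v)$ turns every active $\varphi_\alpha$ into the identity. If the resulting equation is invariant under the image of $\rho$, then it holds on every octahedron.

### 5.2. Lattice $HM_5$

Let all roots be active. After the substitution, (8) has $\varphi_i=\mathrm{id}$ and constant $\kappa,\tilde\kappa$. By (II) for an adjacent face, $F$ vanishes at $y_1=y_2=y_3$. Hence $\kappa=\tilde\kappa$. The resulting equation is Möbius invariant, and it is $HM_5$.

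### 5.3. Lattices $HM_3$ and $HM_4$

In the case $A_2$, label the vertices so that the active roots are the edge vectors of the faces $\{y_1,y_2,y_3\}$ and $\{x_1,x_2,x_3\}$. The functions $\varphi_i$ of these two faces are constant.

By (II) for an adjacent face, $F$ vanishes on the curve on which $y_2$ and $y_3$ are the images of $y_1$ under the corresponding maps $\varphi_\alpha$. If the face $\{y_i\}$ had type (G), this would make $\kappa/\tilde\kappa$ constant and $F$ reducible. So it has type (W), and $F$ is affine in a coordinate $Y$ with a pole at $\beta$.

The planes $F=0$ in the space of the $Y_i$ vary with the $x_i$, and all of them contain the curve. So the curve is a straight line, and the active maps fix $\beta$. In the same way $F$ is affine in a coordinate $X$ on the opposite face, with a pole $\gamma$ that the active maps fix.

After the substitution, $F$ vanishes for $Y_1=Y_2=Y_3$ and for $X_1=X_2=X_3$. So it is a bilinear form in $(X_1-X_3,\,X_2-X_3)$ and $(Y_1-Y_3,\,Y_2-Y_3)$. By (I) it also vanishes when $X_i=X_k$ and $Y_i=Y_k$, for each of the three pairs $i,k$. Hence the form is skew:

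$$(X_1-X_3)(Y_2-Y_3)=(X_2-X_3)(Y_1-Y_3).$$

This equation is invariant under the Möbius maps that fix $\beta$ and $\gamma$. Take $X=Y=u$ if $\beta=\gamma$, and $X=1/u$, $Y=u$ otherwise. A reflection takes the face $\{x_i\}$ to $\{x,y,a\}$, and we obtain $HM_3$ or $HM_4$.

### 5.4. Lattices $HM_1$ and $HM_7$

In the cases $A_1$ and $A_1\times A_1$, some face has exactly one nonconstant function. We may take $\varphi_1=0$, $\varphi_2=\infty$ and $\varphi_3=\varphi$. Put $\Phi(v,w)=[w-\varphi(v)]$.

Both base points on $\{y_1,y_2\}$ are independent of $x_3$. So the face $\{y_1,y_2,x_3\}$ has the same three functions. Comparing the two formulas (8) gives

$$F=\ell(x_1)\,y_2\,\Phi(x_2,y_1)-\tilde\ell(x_2)\,x_3y_3\,\Phi(x_1,y_2),$$

where $\ell$ and $\tilde\ell$ have degree at most one.

This is also a decomposition into two products on the face $\{x_1,x_2,y_3\}$, and such a decomposition is unique. By (8), the zero of $\ell$ equals the zero in $y_3$ of the second term, and the zero of $\tilde\ell$ equals the zero in $y_3$ of the first. So we may take $\ell=x_1$ and $\tilde\ell=\mathrm{const}$.

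The base points of the face $\{x_2,y_1,y_3\}$ on the edge $\{x_2,y_1\}$ are now $(\infty,\varphi(\infty))$ and $(\varphi^{-1}(\infty),\infty)$. One of them has the form (I), so $\varphi(\infty)=\infty$. The face $\{x_1,y_2,y_3\}$ gives $\varphi(0)=0$ in the same way. Hence

$$y_1-kx_2=c\,x_3y_3\Big(\frac1{x_1}-\frac k{y_2}\Big).$$

Multiplying $u$ by a suitable character of $\mathbb Z^3$ removes $k$. To remove $c$, put $u=c^{-\nu^2/2}\tilde u$, where $\nu$ is a lattice coordinate that is constant on $x_1,x_2,y_1,y_2$ and differs by $\pm1$ at $x_3,y_3$. We arrive at

$$y_1-x_2=x_3y_3\Big(\frac1{x_1}-\frac1{y_2}\Big). \tag{9}$$

Up to a reflection, this is $HM_7$ if the edge $\{y_1,x_2\}$ is equatorial, and $HM_1$ otherwise.

### 5.5. Lattice $HM_2$

Suppose that no root is active and some face has type (G). Adjacent faces have the same constant base points. So all faces have type (G), with the same three constants. Send these to $0,-1,\infty$. Formula (8) for one face and its three neighbours gives

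$$(1+x)(1+y')ab=\lambda(1+a)(1+b)x'y .$$

We show that $\lambda=1$. Put $g(u)=1+1/u$. The equations (7) have the form

$$1+x^{j+1}=\xi_jx^j,\qquad 1+a^{j+1}=\eta_j\,g(x^j)\,a^j,\qquad 1+b^{j+1}=\zeta_j\,g(x^{j+1})\,b^j,$$

$$1+y^{j+1}=\sigma_jy^j,\qquad \sigma_j=\frac{\lambda x^{j+1}}{1+x^j}\,g(a^{j+1})\,g(b^j),$$

with nonzero $\xi_j,\eta_j,\zeta_j\in\mathbb K_0$.

Let $x^i=\varepsilon\to0$. Then $1+x^{i+1}$ has order $\varepsilon$, while $a^{i+1}$ and $b^i$ have order $1/\varepsilon$. All other entries of $x,a,b$ have nonconstant finite limits. Therefore

$$\sigma_{i-1}\to0,\qquad\sigma_i\to-\lambda,\qquad\sigma_{i+1}\to\infty,$$

and the remaining $\sigma_j$ have finite nonzero limits.

Thus $y^i\to-1$ and $y^{i+1}\to\lambda-1$. If $\lambda\ne1$, every later $y^L$ has a pole at $x^i=0$. These poles are distinct for different $i$, which contradicts (B). So $\lambda=1$, and the lattice is $HM_2$.

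### 5.6. Lattice $HM_6$

It remains to treat the case in which all faces have type (W). Adjacent faces have the same constant $\beta$, which we send to $\infty$. Then

$$F=k_1xy'+k_2x'y+k_3ab+\text{an affine function}.$$

Let $k_1x+l_1$ and $k_2x'+l_2$ be the coefficients of $y'$ and $y$. In (7),

$$\frac{\partial y^L}{\partial y^0}=\pm\prod_{j<L}\frac{k_2x^{j+1}+l_2}{k_1x^j+l_1}.$$

By (B) and Remark 1, the polynomials $k_1u+l_1$ and $k_2u+l_2$ are proportional. The same holds for every reflection. So either $k_1=k_2=0$, or a shift of $u$ brings the lattice to the form

$$xy'-\mu x'y=e(a,b),\qquad\mu\ne0. \tag{10}$$

**The case (10).** Summation gives

$$\frac{y^L}{x^L}=\mu^L\frac{y^0}{x^0}+\sum_{j<L}\mu^{L-1-j}\,\frac{e(a^{j+1},b^j)}{x^jx^{j+1}} .$$

By (B) the residue at $x^i=0$ must vanish. So at $x^i=0$ we have

$$e(a^{i+1},b^i)=-\mu\,\frac{x^{i+1}}{x^{i-1}}\,e(a^i,b^{i-1}), \tag{11}$$

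where, by (7),

$$A^ia^{i+1}=\mu A^{i+1}a^i+e(C^{i+1},0),\qquad B^{i-1}b^i=\mu B^ib^{i-1}+e(0,E^{i-1}).$$

The variables $a^i,b^{i-1},C^{i+1},E^{i-1}$ are independent, and $x^{i\pm1}$ involve none of them. The right side of (11) is free of $C^{i+1}$ and $E^{i-1}$. Hence $e(a,0)$ and $e(0,b)$ are constant, so $e=e_1ab+e_0$ with $e_1\ne0$.

The coefficient of $a^i$ in (11) at $b^{i-1}=0$ now gives $e_0=0$. The substitution $u=\mu^{jm}(\mu/e_1)^{n^2/2}\tilde u$ produces $HM_6$.

**The case $k_1=k_2=0$.** Since the lattice is nonlinear, we may write

$$F=c_1x+c_2x'+c_3y+c_4y'-ab-e_1a-e_2b-e_0 .$$

We show that this contradicts Lemma 1. Take a zigzag $Z$ with lines $v_n$ of alternating heights. Put $D_n=c_1+c_2T$ for its lower lines and $D_n=c_3+c_4T$ for its upper lines. To *flip* a line is to replace it by the opposite line of the cell that it forms with its two neighbours.

A linearized solution that vanishes on the zigzag with $v_n$ flipped gives a constant vector field $f\in\mathcal D_Z$. It is supported on $v_n$, and $D_nf=0$.

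Now flip $v_{n-1}$ and $v_{n+1}$, and then $v_n$. This gives a field $V_n\in\mathcal D_Z$ with three nonzero components:

$$\phi_n^j=\theta_n^{\,j},\qquad D_{n+1}\phi_{n+1}=(v_{n+2}+e_1)\,T\phi_n,\qquad D_{n-1}\phi_{n-1}=(Tv_{n-2}+e_2)\,\phi_n .$$

Here $\phi_n$ is a nonzero geometric progression annihilated by $D_{n+1}$, and $\phi^0_{n\pm1}=0$.

Let $f$ be any constant field on $v_0$ whose first nonzero entry has index $i$. Then $[f,V_{-2}]$ is a constant field on $v_{-1}$, with first nonzero entry at $i+1$. Next, $[[f,V_{-2}],V_1]$ is a constant field on $v_0$, again with first nonzero entry at $i+1$. Iteration gives $L+1>d$ independent fields in $\mathcal D_Z$, a contradiction.

This proves that condition 1 implies condition 3.

## 6. Integrals of the reductions of arbitrary length

The integrals below are built from products of first-order difference operators, as in [9] for the Toda chains. The linear problems are gauge forms of known ones [1, 2]. We use two elementary facts.

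**Completeness.** A finite set of rational integrals contains a complete set if its shifts in a window determine the generic data up to a number of parameters that is bounded in $L$. Indeed, the differentials are rows of difference operators. If these rows have rank $N'$ over the skew field of fractions, the window contains $N'L+O(1)$ independent shifts. So $N'=N$.

**Factorization.** For an operator $\mathcal L=\sum_{k=0}^{N+1}c_kT^k$, the functions

$$I_k=\frac{c_{k+1}\,Tc_{k-1}}{c_k\,Tc_k},\qquad k=1,\dots,N, \tag{12}$$

are complete invariants of the changes $\mathcal L\mapsto f\mathcal Lg$. A factorization of $\mathcal L$ into factors $P_n+Q_nT$ corresponds to a flag in $\ker\mathcal L$, so it depends on finitely many parameters. The flag fixes the factors up to moving functions between them. For a sequence of factors, the expressions (2) are complete invariants of such moves and of the two outer multipliers.

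### 6.1. Lattices $HM_1$, $HM_3$, $HM_4$, $HM_6$, $HM_7$

Impose the end values and define $v_n,w_n$ as in the table, with $w_0=w_{N+1}=0$.

| Lattice | $u_0,\ u_{N+1}$ | $v_n$ | $w_n$ |
|---|---|---|---|
| $HM_1$ | $\infty,\ 0$ | $Tu_n/u_n$ | $Su_n/u_{n-1}$ |
| $HM_3$ | $0,\ 0$ | $Tu_n-u_{n+1}$ | $Su_n-u_n$ |
| $HM_4$ | $1,\ 1$ | $(Tu_n-u_{n+1})/u_n$ | $(Su_n-u_n)/u_{n-1}$ |
| $HM_6$ | $1,\ 1$ | $\dfrac{u_n\,Tu_{n+1}}{u_{n+1}\,Tu_n}$ | $-\dfrac{u_{n-1}\,Su_{n+1}}{u_n\,Su_n}$ |
| $HM_7$ | $1,\ 1$ | $u_n/u_{n+1}$ | $u_{n-1}(1/u_n-1/Su_n)$ |

Direct substitution shows that the reduced lattice implies

$$Sv_n+w_{n+1}=v_n+Tw_n,\qquad w_n\,Sv_n=v_{n-1}\,Tw_n \tag{13}$$

for $0\le n\le N$. For $HM_1$ the range is $1\le n\le N$, with $w_1=0$, and the factor with $n=0$ is omitted below.

Put $U_n=T-v_n+w_{n+1}$. Equations (13) say that

$$(T-Sv_n)\,U_{n-1}=U_n\,(T-v_{n-1}),\qquad U_0=T-Sv_0,\qquad U_N=T-v_N .$$

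Hence the coefficients of

$$\mathcal L=(T-v_N)\cdots(T-v_0)$$

are $m$-integrals. They determine the $v_n$, and then $u_1,\dots,u_N$ in turn, up to finitely many parameters. So they contain a complete set. For $HM_1$ with $N=3$ they are, up to signs and shifts, the integrals $J_1,J_2,J_3$ of [1].

For $HM_1$ and $HM_6$ the $j$-integrals follow by a reflection, combined with $u\mapsto1/u$ for $HM_1$.

For the other three lattices, note that (13) is the compatibility condition of

$$T\psi_n=v_n\psi_n+\psi_{n+1},\qquad S\psi_n=\psi_n+w_n\psi_{n-1},\qquad\psi_{N+1}=0 .$$

The components $\psi_N$ of the solutions form the kernel of

$$\mathcal M=(S-1)\,w_1^{-1}(S-1)\cdots w_N^{-1}(S-1).$$

Since $T\psi_N=v_N\psi_N$, a shift of $j$ changes $\mathcal M$ only by left and right multipliers. So its invariants (12), with $S$ in place of $T$, are $j$-integrals. They determine the ratios $Sw_n/w_n$, and then the $u_n$, up to finitely many parameters.

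### 6.2. Lattice $HM_2$

Take $u_0=u_{N+1}=\infty$ and put

$$\Delta=T-1,\qquad G(f)=(1+f)T-f,\qquad\tilde G(f)=(1+Tf)T-f .$$

Then $\Delta G(f)=\tilde G(f)\Delta$. On the zigzag $f_n=u_{n,s+n}$ define

$$\mathcal L_s=\Delta\,G(f_N)\cdots G(f_1)=\tilde G(f_N)\cdots\tilde G(f_1)\,\Delta .$$

Compare the first factorization of $\mathcal L_s$ with the second factorization of $\mathcal L_{s+1}$. Their $n$-th invariants (2) are

$$\frac{b(1+x)}{(1+b)x'}\qquad\text{and}\qquad\frac{y(1+a)}{(1+y')a},$$

with $a=\infty$ for $n=1$ and $b=\infty$ for $n=N$. The reduced lattice states exactly that they are equal.

So the functions (12) of $\mathcal L_s$ are integrals. They determine the first of these expressions, and hence $f_N,\dots,f_1$, up to finitely many parameters. The reduction is invariant under all reflections, which gives complete sets in both directions.

### 6.3. Lattice $HM_5$

Take $u_0=u_{N+1}=0$. The interpolation operator

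$$R(f,g)=1+\frac{g-f}{\Delta f}\,\Delta$$

sends $1$ to $1$ and $f$ to $g$. Let $A=u_{n-1,m}$, so that $TA=a$. Then

$$R(x,b)\,R(A,x)=R(y,b)\,R(A,y).$$

Indeed, both sides have order two, and both send $1$ to $1$ and $A$ to $b$. So it suffices to compare their coefficients of $T^0$, and their equality is $HM_5$. This is the Menelaus interpretation of the equation [12].

In the same way, the equation at $n=1$ gives $R(x,b)\circ x=R(y,b)\circ y$. Applying these identities for $n=N,\dots,1$ shows that the coefficients of

$$\mathcal L=R(u_N,0)\,R(u_{N-1},u_N)\cdots R(u_1,u_2)\circ u_1$$

are $m$-integrals.

The equation $\mathcal L(1/u_1)=1$ determines $u_1$ up to $N$ constants. A flag in $\ker\mathcal L$ determines each partial product $\mathcal L_n=R(u_{n-1},u_n)\cdots R(u_1,u_2)\circ u_1$ up to a left multiplier. Then $u_n=\mathcal L_n(1)/\mathcal L_n(1/u_1)$. So the coefficients contain a complete set. The $j$-integrals follow by a reflection.

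This proves that condition 3 implies condition 2. Clearly 2 implies 1.

## 7. Comparison of the seven models

The types of the faces and the set of active roots are invariant under site-dependent Möbius transformations. They are listed below, together with the names used in [2].

| Lattice | Active roots | Faces of type (W) | Name in [2] |
|---|---|---|---|
| $HM_1$ | $A_1$, transverse to the layers | 4 | $\chi_5$ |
| $HM_2$ | none | 0 | Y-system |
| $HM_3$ | $A_2$ | 2 | $\chi_3$ |
| $HM_4$ | $A_2$ | 2 | $\chi_4$ |
| $HM_5$ | $A_3$ | 0 | $\chi_2$ |
| $HM_6$ | none | 8 | $\chi_1$ |
| $HM_7$ | $A_1$, parallel to the layers | 4 | $\chi_5$ |

The table separates all pairs except $HM_3$ and $HM_4$. For these, the two faces of type (W) mark two values $\beta,\gamma$ at every site. They coincide for $HM_3$ and differ for $HM_4$. This completes the proof of the Theorem. ∎

**Remark 2.** Lattice $HM_7$ can be written as $x-y=ab\,(1/y'-1/x')$. This is equation (9), which is $\chi_5$ of [2] and also appears as Case 1 of Theorem 1 in [3]. So $HM_7$ is not new as an equation in three dimensions. It differs from the lattice Toda equation $HM_1$ only in the choice of the layers along which the lattice is cut.

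## Conclusions

For nonlinear multi-affine lattices of Hirota–Miwa type, one Darboux-integrable reduction of length at least 15 is enough to determine the lattice. The lattices that pass this test are exactly the five multidimensionally consistent equations of [2] and the Y-system, with $\chi_5$ occurring in two positions. All of them have Darboux-integrable reductions of every length.

Two questions are not settled here. We do not decide whether a linear lattice can be made Darboux integrable by suitable end equations. We also do not treat equations that are not multi-affine, for which the pencil argument of §4 would have to be replaced.
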